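\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\pd}{\partial}
\newcommand{\bK}{\mathbb K}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Connected $(n,m)$-Point Functions of $2$-BKP Tau-Functions]
{Connected $(n,m)$-Point Functions of Arbitrary $2$-BKP Tau-Functions,
and a Subtraction-Free Formula for Spin Double Hurwitz Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a formula for the connected $(n,m)$-point functions of every tau-function of the $2$-BKP hierarchy, at arbitrary times. It contains the formula of Wang and Yang for diagonal tau-functions at the origin. Conversely, its case $(n,m)=(1,1)$, together with the BKP hierarchy on the two axes, implies the whole $2$-BKP hierarchy. We deduce that every connected correlator of a diagonal tau-function is a polynomial with nonnegative integer coefficients in the correlators of type $(1^d,1^d)$, and we find all diagonal tau-functions whose free energy has nonnegative coefficients. As an application, we obtain a reconstruction theorem and inequalities for connected spin double Hurwitz numbers.
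\end{abstract}

\maketitle

\section{Introduction}

Wang and Yang \cite{wy} wrote the connected $(n,m)$-point functions of a diagonal $2$-BKP tau-function, evaluated at the origin, as a signed sum over cycles. In this paper we extend their formula to all tau-functions and all times, and we prove a converse. We then deduce a second formula, in which no signs occur.

The motivation comes from spin Hurwitz numbers \cite{eop}, which count branched covers with a sign given by the parity of a theta characteristic. The generating series of spin double Hurwitz numbers with completed cycles is a diagonal $2$-BKP tau-function \cite{gkl}. Besides the cycle formula of \cite{wy}, the connected numbers have been computed by commutation patterns \cite{gkl}, by closed algebraic formulas \cite{as}, and by tropical covers \cite{ch}.

Our results are the following. Let $\tau(\bm t^+,\bm t^-)$ be any $2$-BKP tau-function with $\tau(0)=1$, and put $F=\log\tau$. For $n,m>0$ we show (Theorem \ref{thm-cycle}) that
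\begin{equation}\label{eq-intro}
\begin{split}
&\sum_{j_a,k_b>0\text{ odd}}
\frac{\pd^{n+m}F(\bm t^+,\bm t^-)}{\pd t^+_{j_1}\cdots\pd t^+_{j_n}\pd t^-_{k_1}\cdots\pd t^-_{k_m}}
\prod_{a=1}^n z_a^{-j_a}\prod_{b=1}^m z_{n+b}^{k_b}\\
&\qquad=-2^{n+m-1}\Big[\sum_{(n+m)\text{-cycles }\sigma}\ \prod_{i=1}^{n+m}\xi(z_i,-z_{\sigma(i)})\Big]_{\rm odd}.
\end{split}
\end{equation}
The kernel $\xi$ is defined in \eqref{eq-kernel} by shifting the times of $\tau$. Conversely, a formal series whose restrictions to $\bm t^-=0$ and $\bm t^+=0$ are BKP tau-functions is a $2$-BKP tau-function as soon as it satisfies \eqref{eq-intro} for $n=m=1$ (Theorem \ref{thm-converse}).

Keeping the times arbitrary is what allows us to remove the signs, because the case $n=m=1$ can then be read as a recursion with positive coefficients. Consider the diagonal tau-function with weights $q_k=e^{f(k)}$. For odd partitions $\mu,\nu$ of $d$ put
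\[
c_{\mu|\nu}=2\,\frac{\pd^{l(\mu)+l(\nu)}F}{\pd t^+_{\mu_1}\pd t^+_{\mu_2}\cdots\pd t^-_{\nu_1}\pd t^-_{\nu_2}\cdots}\Big|_{\bm t=0},
\qquad u_d=c_{1^d|1^d}.
\]
We prove (Theorem \ref{thm-diag}) that
\begin{equation}\label{eq-intro2}
c_{\mu|\nu}=u_d+P_{\mu|\nu}(u_1,\dots,u_{d-1}),
\end{equation}
where $P_{\mu|\nu}$ is a polynomial with \emph{nonnegative integer} coefficients, independent of $f$. It is computed by an explicit subtraction-free recursion. The $u_d$ are free parameters, and we find the weights in terms of them:
\begin{equation}\label{eq-qu}
q_k=\sum_{\substack{p\geq1,\ a_1,\dots,a_p\geq1\\a_1+\cdots+a_p=k}}\ \prod_{i=1}^p
\binom{a_1+\cdots+a_i-1}{a_i-1}\binom{a_i+\cdots+a_p-1}{a_i-1}u_{a_i}.
\end{equation}
Consequently, all connected correlators are nonnegative if and only if the weights have the form \eqref{eq-qu} with every $u_a\geq0$. Theorem \ref{thm-positive} gives a criterion of the same kind for non-diagonal tau-functions.

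Let us compare these results with earlier work. For one family of times, cycle formulas for arbitrary tau-functions are due to Zhou \cite{zhou} for KP and to Wang and Yang \cite{wy1} for BKP; see also \cite{zz,abdks}. Yang and Zhou \cite{yz} gave a converse for KP that uses the formulas of all orders. For $2$-BKP, the results of \cite{wy} and \cite{as} concern diagonal tau-functions, with both families of times set to zero in \cite{wy} and one family in \cite{as}. Takasaki \cite{ta1,ta2} described the $2$-BKP hierarchy by four differential Fay identities. Our proof of \eqref{eq-intro} adapts the loop insertion argument for determinantal formulas (cf.\ \cite{be}), and the reduction to Cauchy data is in the spirit of \cite{nz}. To our knowledge, the mixed formula for general tau-functions, its converse, and the positivity theorems are new.

For spin double Hurwitz numbers, \eqref{eq-intro2} expresses the connected numbers with arbitrary profiles through those that are unramified over $0$ and $\infty$. The polynomials depend neither on the genus nor on the order of the completed cycles. We also show that the normalized numbers cannot increase when parts of both profiles are split into ones (Theorem \ref{thm-hurwitz}).

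In \S\ref{sec-pre} we fix notation and construct a family of tau-functions. In \S\ref{sec-kernel} we compute the derivatives of the kernel, and in \S\ref{sec-cycle} we prove \eqref{eq-intro}. The recursion and the converse are in \S\ref{sec-converse}, the positivity theorems in \S\ref{sec-positive}, and the application in \S\ref{sec-hurwitz}.

\section{Preliminaries}\label{sec-pre}

This section collects the facts about the $2$-BKP hierarchy that we use. We work over a field $\bK$ of characteristic zero. Let $\bm t^\pm=(t_1^\pm,t_3^\pm,\dots)$, and write
\[
x=t_1^+,\quad y=t_1^-,\quad \pd_k^\pm=\frac{\pd}{\pd t_k^\pm},\quad
\eta(\bm t,z)=\sum_{k\text{ odd}}t_kz^k,\quad [z]=\Big(z,\frac{z^3}{3},\frac{z^5}{5},\dots\Big).
\]
Indices of times are always positive and odd. A partition is \emph{odd} if all its parts are odd, and for such a partition we put $\pd_\mu^\pm=\prod_i\pd^\pm_{\mu_i}$.

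A \emph{$2$-BKP tau-function} is a series $\tau\in\bK[\![\bm t^+,\bm t^-]\!]$ with $\tau(0)=1$ such that
\begin{equation}\label{eq-hirota}
\begin{split}
&[\lambda^0]\,e^{\eta(\bm t^+-\bm s^+,\lambda)}\,\tau(\bm t^+-2[\lambda^{-1}],\bm t^-)\,\tau(\bm s^++2[\lambda^{-1}],\bm s^-)\\
&\quad=[\lambda^0]\,e^{\eta(\bm t^--\bm s^-,\lambda)}\,\tau(\bm t^+,\bm t^--2[\lambda^{-1}])\,\tau(\bm s^+,\bm s^-+2[\lambda^{-1}]);
\end{split}
\end{equation}
see \cite[\S2]{ta1}. Here $[\lambda^0]$ extracts the constant term. The restrictions $\tau(\bm t^+,0)$ and $\tau(0,\bm t^-)$ are then BKP tau-functions.

We use the neutral fermions $\phi_i$ with $[\phi_i,\phi_j]_+=(-1)^i\delta_{i+j,0}$, and vacua with $\phi_{-i}|0\rangle=0$ and $\langle0|\phi_i=0$ for $i>0$. Put
\[
H_k=\frac12\sum_{i\in\mathbb Z}(-1)^{i+1}\phi_i\phi_{-i-k},\qquad
\Gamma_\pm(\bm t)=\exp\sum_{k\text{ odd}}t_kH_{\pm k}.
\]
For a strict partition $\lambda$ of length $l$, let $|\lambda\rangle$ be $\phi_{\lambda_1}\cdots\phi_{\lambda_l}|0\rangle$ if $l$ is even, and $\sqrt2\,\phi_{\lambda_1}\cdots\phi_{\lambda_l}\phi_0|0\rangle$ if $l$ is odd. Let $Q_\lambda(\bm t)$ be the Schur $Q$-functions, normalized by $\sum_kQ_k(\bm t)z^k=e^{\eta(\bm t,z)}$. The following facts are standard.
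\begin{itemize}
\item[(a)] If $g$ is a product of exponentials of finite sums of bilinears $\phi_i\phi_j$, then $\langle\Gamma_+(\bm t^+)g\Gamma_-(\bm t^-)\rangle$ satisfies \eqref{eq-hirota} \cite[\S3]{ta1}.
\item[(b)] One has $\langle0|\Gamma_+(\bm t)|\lambda\rangle=2^{-l(\lambda)/2}Q_\lambda(\bm t)$ and $\Gamma_-(\bm t)|0\rangle=\sum_\lambda2^{-l(\lambda)/2}Q_\lambda(\bm t)|\lambda\rangle$ \cite{you}.
\item[(c)] Every BKP tau-function with constant term $1$ equals $\langle\Gamma_+(\bm t)e^A\rangle$ for some $A=\sum_{i>j\geq0}a_{ij}\phi_i\phi_j$ \cite{djkm,wy1}. By the anti-involution $\phi_i\mapsto(-1)^i\phi_{-i}$, it also equals $\langle e^B\Gamma_-(\bm t)\rangle$ for some $B=\sum_{i>j\geq0}b_{ij}\phi_{-j}\phi_{-i}$.
\end{itemize}

For any matrix $M=(M_{ij})_{i,j\geq1}$ define
\[
g_M|\rho\rangle=\sum_{l(\lambda)=l(\rho)}\det(M_{\lambda_a\rho_b})\,|\lambda\rangle,\qquad
\tau_{A,M,B}=\langle\Gamma_+(\bm t^+)\,e^Ag_Me^B\,\Gamma_-(\bm t^-)\rangle .
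\]

\begin{Lemma}\label{lem-family}
The series $\tau_{A,M,B}$ is a $2$-BKP tau-function. Its restrictions to the two axes are $\langle\Gamma_+(\bm t^+)e^A\rangle$ and $\langle e^B\Gamma_-(\bm t^-)\rangle$. For $i,j\geq1$, the difference
\[
2\,\pd_x^i\pd_y^j\log\tau_{A,M,B}(0)-M_{ij}
\]
is a polynomial in the entries of $A$ and $B$ and in the $M_{i'j'}$ with $i'\leq i$, $j'\leq j$ and $(i',j')\neq(i,j)$.
\end{Lemma}

\begin{proof}
Each Taylor coefficient of $\tau_{A,M,B}$ is a polynomial over $\bQ$ in finitely many entries of $A,M,B$. The same is therefore true of each coefficient of \eqref{eq-hirota}. If $M=e^X$ with $X$ finitely supported, then $g_M=\exp\sum(-1)^jX_{ij}\phi_i\phi_{-j}$. So by (a), these polynomials vanish for such complex $M$ and all finitely supported complex $A,B$. Every invertible complex matrix of finite size is an exponential, hence the polynomials vanish identically.

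The constant term and the restrictions follow from $g_Me^B|0\rangle=|0\rangle$ and $\langle0|e^Ag_M=\langle0|$.

The operator $B$ lowers the size of a partition. So by (b), the vector $\pd_y^je^B\Gamma_-|0\rangle$ at $\bm t^-=0$ is $2^{-1/2}|(j)\rangle$ plus a combination of vectors $|\rho\rangle$ with all parts less than $j$. The analogous statement holds for $\pd_x^i\langle0|\Gamma_+e^A$. This proves the last claim with $\tau$ in place of $\log\tau$. Taking the logarithm only adds products of lower derivatives.
\end{proof}

For $A=B=0$ we obtain the tau-functions (cf.\ \cite[Appendix E]{ost})
\[
\tau_M=\sum_{l(\lambda)=l(\rho)}2^{-l(\lambda)}\det(M_{\lambda_a\rho_b})\,Q_\lambda(\bm t^+)Q_\rho(\bm t^-).
\]
We have $Q_k(2[z])=2z^k$ for $k\geq1$, and $Q_\lambda(2[z])=0$ for $l(\lambda)>1$. Hence
\begin{equation}\label{eq-onerow}
\tau_M(\bm t^+,0)=\tau_M(0,\bm t^-)=1,\qquad
\tau_M(2[z],\bm t^-)=1+\sum_{i,j\geq1}M_{ij}z^iQ_j(\bm t^-).
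\end{equation}
If $M=\operatorname{diag}(q_1,q_2,\dots)$, we write $\tau_q$ and call it \emph{diagonal}. Zero weights are allowed. For $q_k=e^{f(k)}$ this is the tau-function $\tau_f^B$ of \cite{wy}.

\section{The Fermionic $2$-Point Kernel and Its Derivatives}\label{sec-kernel}

Here we introduce a kernel that treats both families of times at once, and we show that it satisfies a Riccati equation.

From now on each spectral variable $z$ has a \emph{type}, $+$ or $-$, and $-z$ has the same type as $z$. Define
\[
\begin{array}{llll}
\text{type }+:&\hat z=-z^{-1},&\nabla(z)=\sum_kz^{-k}\pd_k^+,&D(z)=-\sum_k\frac2kz^{-k}\pd_k^+;\\[4pt]
\text{type }-:&\hat z=z,&\nabla(z)=\sum_kz^{k}\pd_k^-,&D(z)=\sum_k\frac2kz^{k}\pd_k^-.
\end{array}
\]
Thus $e^{D(z)}$ shifts the times of the same type by $2[\hat z]$. In both cases $D(-z)=-D(z)$ and $z\pd_zD(z)=2\nabla(z)$. Set
\[
\kappa(z,w)=\begin{cases}
\frac{z-w}{z+w},&\text{if $z$ and $w$ have the same type,}\\
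1,&\text{if the types are $(+,-)$,}\\
-1,&\text{if the types are $(-,+)$.}
\end{cases}
\]
Then $\kappa(w,z)=-\kappa(z,w)$ and $\kappa(z,-w)=\kappa(-z,w)=\kappa(z,w)^{-1}$. For any series $\tau$ with $\tau(0)=1$ we define the antisymmetric kernels
\begin{equation}\label{eq-kernel}
K(z,w)=\kappa(z,w)\,\frac{e^{D(z)+D(w)}\tau}{\tau},\qquad \xi(z,w)=-\frac14K(z,w).
\end{equation}
Identities in $z_1,\dots,z_N$ are understood in the fraction field of $\bK[\![\bm t^+,\bm t^-,\hat z_1,\dots,\hat z_N]\!]$.

The next lemma is an addition formula of a known kind (cf.\ \cite{ta1,glh}). We prove it in order to fix the signs.

\begin{Lemma}\label{lem-fay}
Let $\tau$ be a $2$-BKP tau-function, and let $z_1,\dots,z_4$ have arbitrary types. With $\kappa_{ij}=\kappa(z_i,z_j)$ and $K_{ij}=K(z_i,z_j)$, we have
\begin{equation}\label{eq-fay}
\prod_{i<j}\kappa_{ij}\cdot\frac{e^{D(z_1)+\cdots+D(z_4)}\tau}{\tau}=K_{12}K_{34}-K_{13}K_{24}+K_{14}K_{23}.
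\end{equation}
\end{Lemma}

\begin{proof}
For $I\subset[4]=\{1,2,3,4\}$ put $\tau_I=\exp(\sum_{i\in I}D(z_i))\tau$. Let $I_\pm$ be the set of indices of type $\pm$. In \eqref{eq-hirota} take $\bm t^\pm=\bm s^\pm+2\sum_{i\in I_\pm}[\hat z_i]$. Then
\[
e^{\eta(\bm t^\pm-\bm s^\pm,\lambda)}=\prod_{i\in I_\pm}\frac{1+\hat z_i\lambda}{1-\hat z_i\lambda}
=(-1)^{|I_\pm|}+\sum_{i\in I_\pm}\frac{2\rho_i}{1-\hat z_i\lambda},
\qquad \rho_i=\prod_{j\in I_\pm\setminus i}\frac{\hat z_i+\hat z_j}{\hat z_i-\hat z_j}.
\]
For a power series $G$ one has $[\lambda^0]\,G(\lambda^{-1})/(1-\hat z\lambda)=G(\hat z)$. The terms with $(-1)^{|I_\pm|}$ cancel between the two sides of \eqref{eq-hirota}, since $|I_+|+|I_-|=4$. What remains is
\[
\sum_{i\in I_+}\rho_i\,\tau_{[4]\setminus i}\,\tau_i=\sum_{i\in I_-}\rho_i\,\tau_{[4]\setminus i}\,\tau_i.
\]
The product $\prod_{j\neq i}\kappa_{ij}^{-1}$ equals $(-1)^{|I_+|-1}\rho_i$ for $i\in I_+$, and $(-1)^{|I_+|}\rho_i$ for $i\in I_-$. Therefore
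\[
\sum_{i=1}^4\tau_{[4]\setminus i}\,\tau_i\prod_{j\neq i}\kappa_{ij}^{-1}=0.
\]
Replace $z_4$ by $-z_4$ and apply $e^{D(z_4)}$. Writing $\{i,j,k\}=\{1,2,3\}$, we get
\[
\kappa_{14}\kappa_{24}\kappa_{34}\,\tau_{1234}\,\tau=\sum_{i=1}^3\frac{\kappa_{i4}}{\kappa_{ij}\kappa_{ik}}\,\tau_{jk}\,\tau_{i4}.
\]
Multiplying by $\kappa_{12}\kappa_{13}\kappa_{23}/\tau^2$ gives \eqref{eq-fay}.
\end{proof}

Put $\chi(z,v)=zv/(z^2-v^2)$ if $z$ and $v$ have the same type, and $\chi(z,v)=0$ otherwise. Note that $\chi$ is odd in $z$.

\begin{Proposition}\label{prop-riccati}
For a $2$-BKP tau-function and $z,w,v$ of arbitrary types,
\begin{equation}\label{eq-riccati}
\nabla(v)\,\xi(z,w)=\sum_{\eps=\pm1}\eps\,\xi(z,-\eps v)\,\xi(\eps v,w)+\big(\chi(z,v)+\chi(w,v)\big)\xi(z,w).
\end{equation}
\end{Proposition}

\begin{proof}
In \eqref{eq-fay} take $(z_1,z_2,z_3,z_4)=(z,w,v,-ve^h)$ and expand in $h$. We have
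\begin{gather*}
\kappa(v,-ve^h)=-\frac2h+O(h),\qquad D(v)+D(-ve^h)=-2h\nabla(v)+O(h^2),\\
\kappa(z,v)\,\kappa(z,-ve^h)=1+2h\,\chi(z,v)+O(h^2).
\end{gather*}
In particular, with $F=\log\tau$,
\begin{equation}\label{eq-onept}
K(v,-ve^h)=-\frac2h+4\nabla(v)F+O(h).
\end{equation}
Comparing the terms of order $h^0$ in \eqref{eq-fay} gives
\[
4\nabla(v)K(z,w)-4\big(\chi(z,v)+\chi(w,v)\big)K(z,w)=K(z,-v)K(w,v)-K(z,v)K(w,-v).
\]
This is \eqref{eq-riccati}, because $K=-4\xi$ is antisymmetric.
\end{proof}

\section{A Formula for the Connected $(n,m)$-Point Functions}\label{sec-cycle}

We now prove the first main result. Let $N=n+m$, let $z_1,\dots,z_n$ have type $+$, and let $z_{n+1},\dots,z_N$ have type $-$. The left-hand side of \eqref{eq-intro} is
\[
W_{n,m}=\nabla(z_1)\cdots\nabla(z_N)F.
\]
We write $[\,\cdot\,]_{\rm odd}$ for the part that is odd in every $z_i$.

\begin{Theorem}\label{thm-cycle}
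For every $2$-BKP tau-function and $N\geq2$, the following holds identically in $\bm t^\pm$:
\begin{equation}\label{eq-cycle}
\begin{split}
W_{n,m}={}&-2^{N-1}\Big[\sum_{N\text{-cycles }\sigma}\ \prod_{i=1}^N\xi(z_i,-z_{\sigma(i)})\Big]_{\rm odd}\\
&-(\delta_{n,2}\delta_{m,0}+\delta_{n,0}\delta_{m,2})\,\frac{z_1z_2(z_1^2+z_2^2)}{2(z_1^2-z_2^2)^2}.
\end{split}
\end{equation}
\end{Theorem}

\begin{proof}
Allow the types to occur in any order. With $\eps_1=1$, put
\[
S_N=\sum_{N\text{-cycles }\sigma}\ \sum_{\eps_2,\dots,\eps_N=\pm1}\eps_2\cdots\eps_N\prod_{i=1}^N\xi(\eps_iz_i,-\eps_{\sigma(i)}z_{\sigma(i)}).
\]
Apply $\nabla(z_2)$ to \eqref{eq-onept} with $v=z_1$, use \eqref{eq-riccati}, and take the term of order $h^0$. The result is
\[
\nabla(z_1)\nabla(z_2)F=-S_2+\frac12z_1\pd_{z_1}\chi(z_1,z_2).
\]
The last term is the second line of \eqref{eq-cycle}, and it does not depend on the times.

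Next apply $\nabla(z_{N+1})$ to $S_N$, using \eqref{eq-riccati} on each factor. In every product, each index $i$ occurs once as $\eps_iz_i$ and once as $-\eps_iz_i$. The terms with $\chi$ therefore cancel. The quadratic terms insert $N+1$ between $i$ and $\sigma(i)$, and every $(N+1)$-cycle arises in this way exactly once. Hence $\nabla(z_{N+1})S_N=S_{N+1}$, and by induction $W_{n,m}=-S_N$ for $N\geq3$.

Finally, the sum over the signs is $2^{N-1}$ times the projection onto the part odd in $z_2,\dots,z_N$. The result is odd in $z_1$ as well, because $W_{n,m}$ and the correction term are.
\end{proof}

\begin{Example}
Take $\tau=\tau_M$ and $\bm t=0$. By \eqref{eq-onerow}, $\xi=-\kappa/4$ on variables of the same type. On variables of types $(+,-)$,
\[
\xi(z,w)=-\frac14-\frac12\sum_{i,j\geq1}(-1)^iM_{ij}z^{-i}w^j .
\]
For $M_{ij}=\delta_{ij}e^{f(i)}$ this is the series $A_f(z,w)$ of \cite{wy}. Expanding \eqref{eq-cycle} in the region $|z_1|>\cdots>|z_N|$ then gives the main formula of that paper.
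\end{Example}

\section{The $(1,1)$-Point Formula and a Converse}\label{sec-converse}

In this section we rewrite the case $n=m=1$ of \eqref{eq-cycle} as a recursion and use it to characterize the hierarchy. Let $\tau$ be any series with $\tau(0)=1$, and let $F=\log\tau$. For odd partitions $\alpha,\gamma$, possibly empty, put
\[
C_{\alpha|\gamma}=2\,\pd^+_\alpha\pd^-_\gamma F,\qquad
\omega_\alpha=\frac{2^{l(\alpha)}}{\prod_jm_j(\alpha)!\,j^{m_j(\alpha)}},
\]
where $m_j(\alpha)$ is the multiplicity of $j$ in $\alpha$. We give $C_{\alpha|\gamma}$ the bidegree $(|\alpha|,|\gamma|)$. One has $\exp(\sum_k\frac2kX^k\pd_k)=\sum_\alpha\omega_\alpha X^{|\alpha|}\pd_\alpha$. Replacing every $\pd_k$ by $1$ gives
\begin{equation}\label{eq-mass}
\sum_{|\alpha|=j}\omega_\alpha=2\qquad(j\geq1).
\end{equation}

\begin{Lemma}\label{lem-11}
The series $\tau$ satisfies \eqref{eq-cycle} for $n=m=1$ if and only if, for all odd $j,k>0$,
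\begin{equation}\label{eq-11}
4C_{j|k}=[X^jY^k]\exp\Big(\sum_{|\alpha|+|\gamma|>0\text{ even}}\omega_\alpha\omega_\gamma\,C_{\alpha|\gamma}\,X^{|\alpha|}Y^{|\gamma|}\Big).
\end{equation}
\end{Lemma}

\begin{proof}
For $z,w$ of types $+,-$, the formula reads
\[
\nabla(z)\nabla(w)F=\frac1{16}\big(K(z,-w)K(-z,w)-K(z,w)K(-z,-w)\big).
\]
Put $X=z^{-1}$, $Y=w$ and $\Delta=D(w)-D(z)=\sum_k\frac2k(X^k\pd_k^++Y^k\pd_k^-)$. Then
\[
K(z,-w)K(-z,w)=\exp\big((e^\Delta+e^{-\Delta}-2)F\big).
\]
This is the exponential in \eqref{eq-11}; call it $E(X,Y)$. Likewise $K(z,w)K(-z,-w)=E(X,-Y)$. All terms of $E$ have even total degree, so the formula says that $\nabla(z)\nabla(w)F=\frac18[E]_{\rm odd}$. Now compare coefficients.
\end{proof}

On the right-hand side of \eqref{eq-11}, $C_{j|k}$ occurs with coefficient $4/(jk)$. For $jk>1$ we can therefore solve for it:
\begin{equation}\label{eq-rec}
C_{j|k}=\frac{jk}{4(jk-1)}\bigg(\sum_{\substack{|\alpha|=j,\ |\gamma|=k\\(\alpha,\gamma)\neq((j),(k))}}\omega_\alpha\omega_\gamma C_{\alpha|\gamma}
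+\sum_{p\geq2}\frac1{p!}\sum\ \prod_{i=1}^p\omega_{\alpha^i}\omega_{\gamma^i}C_{\alpha^i|\gamma^i}\bigg).
\end{equation}
The last sum runs over $p$-tuples of pairs $(\alpha^i,\gamma^i)$ such that each $|\alpha^i|+|\gamma^i|$ is positive and even, $\sum_i|\alpha^i|=j$, and $\sum_i|\gamma^i|=k$. All coefficients in \eqref{eq-rec} are positive. By \eqref{eq-mass}, the coefficients of the linear terms add up to $1$.

Call the derivatives $C_{\alpha|\emptyset}$, $C_{\emptyset|\gamma}$ and $C_{1^a|1^b}$ \emph{basic}. Their values at the origin are, up to positive factors, the Taylor coefficients of $F$ on the two axes and on the $(x,y)$-plane.

\begin{Proposition}\label{prop-rec}
For nonempty odd partitions $\mu,\nu$ there is a polynomial $\mathcal P_{\mu|\nu}$ in the basic derivatives such that every solution of \eqref{eq-11} satisfies
\[
C_{\mu|\nu}=C_{1^{|\mu|}|1^{|\nu|}}+\mathcal P_{\mu|\nu}.
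\]
This polynomial has nonnegative rational coefficients and no linear terms, and it is homogeneous of bidegree $(|\mu|,|\nu|)$.
\end{Proposition}

\begin{proof}
We use induction on $|\mu|+|\nu|$ and, when this is fixed, descending induction on $l(\mu)+l(\nu)$. If all parts equal $1$, take $\mathcal P_{\mu|\nu}=0$. Otherwise write $\mu=(j)\cup\mu'$ and $\nu=(k)\cup\nu'$, where $j$ and $k$ are the largest parts. Then $jk>1$, and we apply $\pd^+_{\mu'}\pd^-_{\nu'}$ to \eqref{eq-rec}.

The linear terms become a convex combination of derivatives $C_{\alpha\cup\mu'|\gamma\cup\nu'}$. These have the same bidegree as $C_{\mu|\nu}$ and more parts, so the induction hypothesis applies. Together they contribute $C_{1^{|\mu|}|1^{|\nu|}}$ plus a polynomial of the required kind.

By the Leibniz rule, the other terms become a nonnegative combination of products of at least two derivatives, of total bidegree $(|\mu|,|\nu|)$. Each factor has smaller total degree. It is therefore basic or covered by the induction hypothesis.
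\end{proof}

\begin{Theorem}\label{thm-converse}
\begin{enumerate}
\item Let $\tau^+$ and $\tau^-$ be BKP tau-functions with constant term $1$, and let $u_{ij}\in\bK$ be arbitrary for $i,j\geq1$. There is exactly one $2$-BKP tau-function that restricts to $\tau^+$ and $\tau^-$ on the axes and has $C_{1^i|1^j}(0)=u_{ij}$.
\item A series $\tau$ with $\tau(0)=1$ is a $2$-BKP tau-function if and only if $\tau(\bm t^+,0)$ and $\tau(0,\bm t^-)$ are BKP tau-functions and \eqref{eq-cycle} holds for $n=m=1$.
\item Suppose that $F$ contains only monomials $\prod_it^+_{\mu_i}\prod_jt^-_{\nu_j}$ with $|\mu|=|\nu|>0$. Then $e^F$ is a diagonal tau-function if and only if \eqref{eq-cycle} holds for $n=m=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition \ref{prop-rec}, a solution of \eqref{eq-11} is determined by the values of the basic derivatives at the origin. By Theorem \ref{thm-cycle}, every tau-function is such a solution. This gives the uniqueness in (1) and the ``only if'' statements.

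For the existence in (1), choose $A$ and $B$ by fact (c). By Lemma \ref{lem-family} we can then choose the $M_{ij}$, by induction on $i+j$, so that $\tau_{A,M,B}$ has the prescribed values $u_{ij}$.

Suppose $\tau$ satisfies the conditions in (2). By (1) there is a tau-function with the same basic derivatives at the origin. Both series solve \eqref{eq-11}, so they are equal.

In (3), the only basic derivatives that can be nonzero at the origin are the $C_{1^d|1^d}$. The same holds for every $\log\tau_q$. By Lemma \ref{lem-family} we can choose $q_1,q_2,\dots$ successively so that these values agree, and we conclude as in (2).
\end{proof}

\begin{Remark}
The condition on the axes in (2) is needed. Any product $\tau^+(\bm t^+)\tau^-(\bm t^-)$ satisfies \eqref{eq-11}, with both sides equal to zero.
\end{Remark}

\section{A Subtraction-Free Formula and Positivity}\label{sec-positive}

We now draw the consequences of the signs in \eqref{eq-rec}. Write $c_{\mu|\nu}=C_{\mu|\nu}(0)$. Let $S\subset\bK$ contain $\bQ_{\geq0}$ and be closed under addition and multiplication. The cases of interest are $S=\mathbb R_{\geq0}$ and $S=\bQ_{\geq0}[\![\beta]\!]$.

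\begin{Theorem}\label{thm-positive}
The free energy $F$ of a $2$-BKP tau-function has all its coefficients in $S$ if and only if its restrictions to the two axes and to the $(x,y)$-plane do. In that case
\begin{equation}\label{eq-mono}
c_{\mu\cup\alpha|\nu\cup\gamma}-c_{\mu\cup1^{|\alpha|}|\nu\cup1^{|\gamma|}}\in S
\end{equation}
for all odd partitions $\mu,\nu,\alpha,\gamma$ with $\alpha$ and $\gamma$ nonempty.
\end{Theorem}

\begin{proof}
For the first claim, evaluate Proposition \ref{prop-rec} at the origin. If $F$ has coefficients in $S$, then so does the series $\mathcal P_{\alpha|\gamma}=C_{\alpha|\gamma}-C_{1^{|\alpha|}|1^{|\gamma|}}$. Apply $\pd_\mu^+\pd_\nu^-$ to it and set $\bm t=0$.
\end{proof}

To make this criterion explicit, we recover $M$ from the restriction of $\log\tau_M$ to the $(x,y)$-plane. Let $\pd_y^{-1}$ denote integration from $y=0$.

\begin{Proposition}\label{prop-goursat}
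Let $V(x,y)$ be the restriction of $2\pd_x\pd_y\log\tau_M$ to the $(x,y)$-plane. Then
\begin{equation}\label{eq-MV}
M_{ij}=\pd_y^j\,(\pd_x+\pd_y^{-1}V)^i\,(1)\Big|_{x=y=0}.
\end{equation}
For a diagonal tau-function, $q_k$ is given by \eqref{eq-qu} with $u_a=c_{1^a|1^a}$.
\end{Proposition}

\begin{proof}
We first derive the well-known linear problem of the hierarchy. Put $\psi(z)=e^{D(z)}\tau/\tau$. Let $z,v$ have type $+$ and let $w$ have type $-$. Up to $O(v^{-2})$ we have $\chi(z,v)=-z/v$ and
\[
K(z,v)=-\Big(1-\frac{2z}{v}-\frac2v(\pd_x+F_x)\Big)\psi(z),\qquad
K(-v,w)=\Big(1+\frac2v(\pd_x+F_x)\Big)\psi(w).
\]
So the coefficient of $v^{-1}$ in \eqref{eq-riccati} gives
\[
(\pd_x+z)K(z,w)=\psi(w)\,(\pd_x+z)\psi(z)-\psi(z)\,\pd_x\psi(w).
\]
Up to $O(w^2)$ we have $K(z,w)=\psi(z)+2w(\pd_y+F_y)\psi(z)$ and $\psi(w)=1+2wF_y$. The coefficient of $w$ is therefore
\[
(\pd_x+z)\,\pd_y\psi(z)+2F_{xy}\,\psi(z)=0.
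\]

Now take $\tau=\tau_M$, restrict to the plane, and write $\psi(z)=\sum_{i\geq0}\psi_i\,(-z)^{-i}$ with $\psi_0=1$. The equation becomes $\pd_y\psi_{i+1}=\pd_x\pd_y\psi_i+V\psi_i$. By \eqref{eq-onerow}, for $i\geq1$ we have $\psi_i(x,0)=0$ and $\psi_i(0,y)=\sum_jM_{ij}y^j/j!$. Hence $\psi_{i+1}=(\pd_x+\pd_y^{-1}V)\psi_i$, and \eqref{eq-MV} follows.

In the diagonal case $V=\sum_au_a(xy)^{a-1}/(a-1)!^2$. Expand $(\pd_x+\pd_y^{-1}V)^k$ and number its factors $1,\dots,k$ in the order in which they act. Suppose that the successive factors $V$ contribute their terms with $a=a_1,\dots,a_p$. The integrations in $y$ give
\[
\frac{y^{a_1+\cdots+a_p}}{(a_1+\cdots+a_p)!}\prod_{i=1}^p\binom{a_1+\cdots+a_i-1}{a_i-1},
\]
so only $a_1+\cdots+a_p=k$ contributes to $M_{kk}$.

By the Leibniz rule, each $\pd_x$ acts on one earlier monomial $x^{a_i-1}/(a_i-1)!$. To survive at $x=0$, that monomial must be differentiated exactly $a_i-1$ times. Group each factor $V$ with the derivatives acting on it. The surviving terms then correspond to set partitions of $\{1,\dots,k\}$ whose blocks, ordered by their least elements, have sizes $a_1,\dots,a_p$. There are $\prod_i\binom{a_i+\cdots+a_p-1}{a_i-1}$ such partitions, which proves \eqref{eq-qu}.
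\end{proof}

Let $P_{\mu|\nu}(u)$ be obtained from $\mathcal P_{\mu|\nu}$ by setting $C_{\alpha|\emptyset}=C_{\emptyset|\gamma}=0$ and $C_{1^a|1^b}=\delta_{ab}u_a$.

\begin{Theorem}\label{thm-diag}
\begin{enumerate}
\item For every diagonal tau-function and all odd partitions $\mu,\nu$ of $d\geq1$,
\[
c_{\mu|\nu}=u_d+P_{\mu|\nu}(u_1,\dots,u_{d-1}).
\]
The coefficients of $P_{\mu|\nu}$ are nonnegative integers.
\item Let $q_1,q_2,\dots$ be real. Then $\log\tau_q$ has nonnegative coefficients if and only if the $q_k$ are given by \eqref{eq-qu} for a sequence $u_1,u_2,\dots\geq0$. This sequence is unique.
\end{enumerate}
\end{Theorem}

\begin{proof}
Formula \eqref{eq-qu} says that $q_k-u_k$ is an integer polynomial in $u_1,\dots,u_{k-1}$. So $u\mapsto q$ is a bijection, and (2) follows from Theorem \ref{thm-positive} and Proposition \ref{prop-goursat}. Part (1), apart from integrality, is Proposition \ref{prop-rec} evaluated at the origin.

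For integrality we use Orlov's identity \cite{or}, \cite[\S3]{as}:
\begin{equation}\label{eq-square}
\tau_q^2=\sum_{\lambda=(a_1,\dots,a_l|b_1,\dots,b_l)}\ \prod_{i=1}^lq_{a_i}q_{b_i+1}\cdot s_\lambda(\bm t^+)\,s_\lambda(\bm t^-).
\end{equation}
The sum runs over all partitions in Frobenius notation, $q_0=1$, and the even times in the Schur functions are set to zero. The derivatives of $s_\lambda$ at the origin are characters of symmetric groups, hence integers. So the derivatives of $\tau_q^2$ at the origin lie in $\mathbb Z[q]$. The $c_{\mu|\nu}$ are the derivatives of $\log\tau_q^2$ at the origin, and these are integer polynomials in the derivatives of $\tau_q^2$. Thus $c_{\mu|\nu}\in\mathbb Z[q]\subset\mathbb Z[u]$. Taking the $u_a$ to be independent indeterminates shows that $P_{\mu|\nu}$ has integer coefficients.
\end{proof}

\begin{Example}
For $(j,k)=(3,1)$, the recursion \eqref{eq-rec} is $C_{3|1}=C_{1^3|1}+3C_{1^2|\emptyset}C_{1|1}$. Together with the case $(3,3)$, it gives all correlators of degree at most $4$, up to exchanging $\mu$ and $\nu$:
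\begin{align*}
c_{3|1^3}&=u_3+3u_1u_2&&=q_3-q_1q_2,\\
c_{3|3}&=u_3+6u_1u_2+3u_1^3&&=q_3+2q_1q_2,\\
c_{(3,1)|1^4}&=u_4+3u_1u_3+9u_2^2&&=q_4-3q_1q_3+2q_1^2q_2,\\
c_{(3,1)|(3,1)}&=u_4+6u_1u_3+9u_2^2+9u_1^2u_2&&=q_4-q_1^2q_2.
\end{align*}
The last column uses \eqref{eq-qu}, which begins
\begin{gather*}
q_1=u_1,\qquad q_2=u_2+u_1^2,\qquad q_3=u_3+4u_1u_2+u_1^3,\\
q_4=u_4+6u_1u_3+9u_2^2+10u_1^2u_2+u_1^4.
\end{gather*}
\end{Example}

\begin{Remark}
A sufficient condition for nonnegativity follows from \eqref{eq-square} and the theory of weighted Hurwitz numbers \cite{gph}. It asks that $q_{k+1}/q_k=G(k)$, where $G(z)=G(-1-z)$ is entire with nonnegative Taylor coefficients. Such ratios are nondecreasing in $k$. The class in Theorem \ref{thm-diag} is strictly larger: $u=(1,3,0,0,\dots)$ gives $q=(1,4,13,\dots)$, and $13/4<4$.
\end{Remark}

\section{Application to Connected Spin Double Hurwitz Numbers}\label{sec-hurwitz}

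Finally we specialize to spin Hurwitz numbers. Fix an even $r>0$. Let $h^{\circ,r,\vartheta}_{g;\mu,\nu}$ be the connected spin double Hurwitz number with $b$ completed $(r+1)$-cycles, where $rb=2g-2+l(\mu)+l(\nu)$. We use the normalization of \cite{gkl}, in which the parts are labelled, and put
\[
H_b(\mu,\nu)=2^g\prod_i\mu_i\prod_j\nu_j\cdot h^{\circ,r,\vartheta}_{g;\mu,\nu}.
\]
By the fermionic formula of \cite{gkl}, the diagonal tau-function with $q_k=e^{\beta k^{r+1}/(r+1)}$ satisfies
\[
c_{\mu|\nu}=\sum_{b\geq0}H_b(\mu,\nu)\,\beta^b .
\]

To apply \eqref{eq-mono} we need these numbers to be nonnegative. This is a consequence of the known cut-and-join operators (cf.\ \cite{gkl,ch}), and we include the argument.

\begin{Lemma}\label{lem-nonneg}
For these weights, $F=\log\tau_q$ has coefficients in $\bQ_{\geq0}[\![\beta]\!]$.
\end{Lemma}

\begin{proof}
Let $\phi(z)=\sum_i\phi_iz^i$. For $z,w$ of type $+$, the boson-fermion correspondence \cite[\S2.2]{as} gives
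\[
\langle0|\Gamma_+(\bm t^+):\!\phi(z)\phi(w)\!:\ =\frac12\,\frac{z-w}{z+w}\Big(e^{\eta(\bm t^+,z)+\eta(\bm t^+,w)}e^{D(z)+D(w)}-1\Big)\langle0|\Gamma_+(\bm t^+).
\]
Set $z=\zeta e^{h/2}$ and $w=-\zeta e^{-h/2}$. Then
\[
[\zeta^0]:\!\phi(z)\phi(w)\!:\ =2\sum_{k>0}(-1)^k\sinh(kh):\!\phi_k\phi_{-k}\!:.
\]
Hence $\pd_\beta\tau_q=L\tau_q$, where $\varsigma_k=2\sinh(kh/2)$ and
\[
L=\frac{r!}{4}\,[h^{r+1}\zeta^0]\ \coth\frac h2\,\Big(e^{\sum_k\varsigma_k\zeta^kt_k^+}\,e^{\sum_k\frac2k\varsigma_k\zeta^{-k}\pd_k^+}-1\Big).
\]
Every term in the bracket contains some $\varsigma_k$ with $k$ odd, and
\[
\varsigma_k\coth\frac h2=2\cosh\frac h2\,\Big(1+2\sum_{i=1}^{(k-1)/2}\cosh(ih)\Big)
\]
has nonnegative Taylor coefficients. So $\pd_\beta F=e^{-F}Le^F$ is a nonnegative combination of products of the $t_k^+$ and derivatives of $F$. At $\beta=0$ we have $F=\sum_k\frac k2t_k^+t_k^-$. The claim follows by induction on the power of $\beta$.
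\end{proof}

\begin{Theorem}\label{thm-hurwitz}
Put $u_a(\beta)=\sum_bH_b(1^a,1^a)\beta^b$.
\begin{enumerate}
\item For every even $r>0$ and all odd partitions $\mu,\nu$ of $d\geq1$,
\[
\sum_bH_b(\mu,\nu)\beta^b=u_d(\beta)+P_{\mu|\nu}\big(u_1(\beta),\dots,u_{d-1}(\beta)\big).
\]
The polynomial $P_{\mu|\nu}$ has nonnegative integer coefficients and does not depend on $r$.
\item Let $\mu,\nu,\alpha,\gamma$ be odd partitions with $\alpha,\gamma$ nonempty and $|\mu|+|\alpha|=|\nu|+|\gamma|$. Then for every $b$,
\[
H_b(\mu\cup\alpha,\ \nu\cup\gamma)\ \geq\ H_b(\mu\cup1^{|\alpha|},\ \nu\cup1^{|\gamma|}).
\]
In particular, for fixed $r$, $b$ and degree $d$, the number $H_b$ takes its minimum at the pair $(1^d,1^d)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) is Theorem \ref{thm-diag} over $\bK=\bQ(\!(\beta)\!)$. Part (2) is \eqref{eq-mono} with $S=\bQ_{\geq0}[\![\beta]\!]$, which applies by Lemma \ref{lem-nonneg}.
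\end{proof}

\begin{Example}
For $r=2$ one has
\[
u_1=e^{\beta/3},\qquad u_2=e^{8\beta/3}-e^{2\beta/3},\qquad u_3=e^{9\beta}-4e^{3\beta}+3e^\beta.
\]
The identities $c_{3|1^3}=u_3+3u_1u_2$ and $c_{3|3}=u_3+6u_1u_2+3u_1^3$ then give
\begin{gather*}
b!\,H_b(1^3,1^3)=9^b-4\cdot3^b+3,\\
b!\,H_b((3),1^3)=9^b-3^b,\qquad b!\,H_b((3),(3))=9^b+2\cdot3^b.
\end{gather*}
\end{Example}

\begin{thebibliography}{99}

\bibitem{abdks} Alexandrov A, Bychkov B, Dunin-Barkowski P, Kazarian M, Shadrin S. Topological recursion for spin enumeration of hypermaps. arXiv:2610.20464, 2026.

\bibitem{as} Alexandrov A, Shadrin S. Elements of spin Hurwitz theory: closed algebraic formulas, blobbed topological recursion, and a proof of the Giacchetto-Kramer-Lewa\'nski conjecture. arXiv:2105.12493, 2021.

\bibitem{be} Berg\`ere M, Eynard B. Determinantal formulae and loop equations. arXiv:0901.3273, 2009.

\bibitem{ch} Cobigo L-J L, Hahn M A. Tropical spin Hurwitz numbers. arXiv:2610.36390, 2026.

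\bibitem{djkm} Date E, Jimbo M, Kashiwara M, Miwa T. Transformation groups for soliton equations IV. A new hierarchy of soliton equations of KP-type. Physica D, 1982, 4(3):343--365.

\bibitem{eop} Eskin A, Okounkov A, Pandharipande R. The theta characteristic of a branched covering. Adv. Math., 2008, 217:873--888.

\bibitem{glh} Gao X, Li C, He J. Addition formulae of discrete KP, $q$-KP and two-component BKP systems. arXiv:1602.07164, 2016.

\bibitem{gkl} Giacchetto A, Kramer R, Lewa\'nski D. A new spin on Hurwitz theory and ELSV via theta characteristics. arXiv:2104.05697, 2021.

\bibitem{gph} Guay-Paquet M, Harnad J. Generating functions for weighted Hurwitz numbers. J. Math. Phys., 2017, 58:083503.

\bibitem{nz} Natanzon S, Zabrodin A. Formal solutions to the KP hierarchy. J. Phys. A, 2016, 49:145206.

\bibitem{or} Orlov A Y. Hypergeometric functions related to Schur $Q$-polynomials and the BKP equation. Theoret. Math. Phys., 2003, 137:1574--1589.

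\bibitem{ost} Orlov A Y, Shiota T, Takasaki K. Pfaffian structures and certain solutions to BKP hierarchies I. Sums over partitions. arXiv:1201.4518, 2012.

\bibitem{ta1} Takasaki K. Dispersionless Hirota equations of two-component BKP hierarchy. SIGMA, 2006, 2:057.

\bibitem{ta2} Takasaki K. Differential Fay identities and auxiliary linear problem of integrable hierarchies. arXiv:0710.5356, 2007.

\bibitem{wy1} Wang Z, Yang C. BKP hierarchy, affine coordinates, and a formula for connected bosonic $N$-point functions. Lett. Math. Phys., 2022, 112:62.

\bibitem{wy} Wang Z, Yang C. Connected $(n,m)$-point functions of diagonal $2$-BKP tau-functions, and spin double Hurwitz numbers. arXiv:2210.09576, 2022.

\bibitem{yz} Yang D, Zhou J. From Toda hierarchy to KP hierarchy. arXiv:2311.06506, 2023.

\bibitem{you} You Y. Polynomial solutions of the BKP hierarchy and projective representations of symmetric groups. Adv. Ser. Math. Phys., 1989, 7:449--464.

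\bibitem{zz} Zhang X, Zhou J. A formula for connected bosonic $n$-point functions for the BKP hierarchy. arXiv:2506.00451, 2025.

\bibitem{zhou} Zhou J. Emergent geometry and mirror symmetry of a point. arXiv:1507.01679, 2015.

\end{thebibliography}
\end{document}
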